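\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{probl}[theorem]{Problem}
\newcommand{\Ii}{1\!\!1}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FR}{\mathcal{F}(\mathcal{R})}
\newcommand{\Cp}{\mathcal{C}_c^{+,\infty}}
\newcommand{\diag}{\operatorname{diag}}

\title{The full moment problem on point configurations via one-dimensional moment problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Infinite dimensional moment problem, point process, correlation function, Hankel matrix, stochastic order.}

\begin{document}
\begin{abstract}
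We reduce the full moment problem for point processes on $\RR^d$ to the one-dimensional moment problems of the linear statistics. With no growth assumption, a sequence of Radon measures is realized by a point process if and only if the problems attached to the $\NN_0$-valued test functions have solutions on $\NN_0$ depending homogeneously and monotonically on the test function. Under a local Stieltjes condition this yields much smaller systems of positivity conditions than those of Infusino and Kuna. Correlation measures which do not charge the diagonals are realized by a simple point process if and only if the ordinary Hankel matrix of each non-negative linear statistic is positive semi-definite. For multiple configurations, ordinary Hankel matrices with shifts of degree at most two suffice. Counterexamples show that these two criteria fail without a growth assumption, that for multiple configurations no condition on the individual statistics alone is sufficient, and that the analogous criterion for sub-probabilities is false.
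\end{abstract}
\maketitle

\section*{Introduction}

Given a sequence $m=(m^{(n)})_{n\in\NN_0}$ of symmetric Radon measures on $\RR^{dn}$, the full moment problem on point configurations consists in deciding whether $m$ is the moment sequence of a point process on $\RR^d$. Lenard \cite{Len} gave an answer of Riesz--Haviland type: the functional $L_m$ associated to $m$ has to be non-negative on every polynomial which is non-negative on configurations. Since these polynomials have no usable description, one looks for small explicit families of them on which it is enough to test $L_m$.

Infusino and Kuna \cite{IK} found such families under a growth condition of Stieltjes type. For multiple configurations they require
\begin{equation}\label{IKcond}
L_m\big(\langle\varphi^{\otimes k},\eta^{\odot k}\rangle\, h(\eta)^2\big)\geq0
\end{equation}
for all $k\in\NN_0$, all test functions $\varphi\geq0$ and all polynomials $h$ in the infinite dimensional variable $\eta$. Here $\eta^{\odot k}$ is the factorial power. For simple configurations they need only $k\leq2$, together with a condition on the diagonal. Each inequality \eqref{IKcond} expresses the positive semi-definiteness of a kernel on the whole polynomial algebra. The purpose of this paper is to show that it is enough to take for $h$ a polynomial in \emph{one} linear statistic $\langle f,\eta\rangle$, and that most or all of the shifts can be discarded at the same time.

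Section~\ref{sec1} fixes the notation. In Section~\ref{sec2} we first prove a criterion without any growth or determinacy assumption (Theorem~\ref{ThmA}). It says that $m$ is realizable exactly when the numerical sequences
$$s_n(f):=\langle f^{\otimes n},m^{(n)}\rangle,\qquad n\in\NN_0,$$
with $f$ taking values in $\NN_0$, have representing measures on $\NN_0$ which are homogeneous and stochastically increasing in $f$. Nothing is assumed about joint distributions. Under a local Stieltjes condition we deduce two criteria for multiple configurations which involve only ordinary Hankel matrices (Theorem~\ref{ThmB}). The first is \eqref{IKcond} restricted to $h=p(\langle f,\eta\rangle)$, and the second uses shifts of degree at most two.

In Section~\ref{sec3} we treat simple configurations. If the correlation measures do not charge the diagonals, for instance if they have Lebesgue densities, then under the same growth condition the whole system \eqref{IKcond} can be replaced by
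\begin{equation}\label{headline}
\big(s_{i+j}(f)\big)_{i,j\geq0}\ \text{ is positive semi-definite for every test function } f\geq0
\end{equation}
(Theorem~\ref{ThmC}). The growth condition may be put either on the moments or on the correlations, and the almost-increasing assumption of \cite[Theorems 3.9 and 3.10]{IK} is not needed.

Section~\ref{sec4} disproves the natural strengthenings of these results. In particular, we construct a rapidly growing sequence which satisfies all our Hankel conditions but violates \eqref{IKcond} for $k=0$. So our positivity conditions are strictly weaker than those of \cite{IK}. The Appendix contains some technical proofs and compares the growth conditions. Ours follows from that of \cite{IK} as soon as the span of the total set appearing there contains enough non-negative functions; for completely arbitrary total sets we do not claim the Hankel criteria.

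We close with some related work. The existence theorems for point processes in \cite{BKKL,KK,LM} assume positivity on the squares of all polynomials, under more restrictive growth bounds. Positivity on all squares also underlies the general results in \cite{IKR,IKKM}. Reductions to dimension one are familiar for uniqueness, as in the Cram\'er--Wold theorem and in \cite{Pet}, and Berger and Lindner \cite{BL} found one for infinite divisibility which holds on $\ZZ^r$ but not on $\RR^r$. In those results the joint law is given, whereas we have to construct it. Step~2 in the proof of Proposition~\ref{lattice} is a variant for monotone functions of Thurston's theorem on integral seminorms \cite{Th}, see also \cite{KT}. Proposition~\ref{marking} is inspired by the argument of Loewner and Horn for entrywise positivity preservers \cite{Horn,BGKP}. The use of interpolation series in Section~\ref{sec4} is a classical device for indeterminate moment problems, see e.g.\ \cite{BS}.

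\section{Preliminaries}\label{sec1}

Let $\mathcal R(\RR^d)$ be the space of non-negative Radon measures on $\RR^d$ with the vague topology. Its closed subset $\ddot\Gamma$ of \emph{multiple point configurations} consists of the locally finite sums $\sum_i\delta_{z_i}$. Those with pairwise distinct $z_i$ form the set $\Gamma$ of \emph{simple point configurations}. We write $B_c$ for the bounded Borel functions on $\RR^d$ with compact support and $B_c^+$ for the non-negative ones. The smooth elements of $B_c^+$ form $\Cp$ and the $\NN_0$-valued ones form $\mathcal S$. We set $Y_f(\eta):=\langle f,\eta\rangle$ and $(y)_k:=y(y-1)\cdots(y-k+1)$.

Let $\mathscr P_b$ be the algebra of the functions $P(\eta)=\sum_{n=0}^N\langle p^{(n)},\eta^{\otimes n}\rangle$ on $\mathcal R(\RR^d)$ whose coefficients $p^{(n)}$ are symmetric, bounded, Borel and compactly supported. Let $\mathscr P$ be the subalgebra with smooth coefficients. The coefficient of $k_1\cdots k_n$ in the polynomial $P(k_1\delta_{z_1}+\cdots+k_n\delta_{z_n})$ is $n!\,p^{(n)}(z_1,\ldots,z_n)$. Hence identities in $\mathscr P_b$ can be checked on finite multiple configurations.

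The \emph{factorial power} of $\eta$ is
\begin{equation}\label{fact}
\eta^{\odot n}(dz_1,\ldots,dz_n):=\eta(dz_1)\,(\eta-\delta_{z_1})(dz_2)\cdots(\eta-\delta_{z_1}-\cdots-\delta_{z_{n-1}})(dz_n).
\end{equation}
For $\eta=\sum_i\delta_{z_i}$, integration against $\eta^{\odot n}$ is summation over $n$-tuples of distinct indices. Therefore
\begin{equation}\label{partitions}
Y_f^n=\sum_{\pi\in\Pi_n}\Big\langle\bigotimes_{B\in\pi}f^{|B|},\eta^{\odot|\pi|}\Big\rangle,
\end{equation}
where $\Pi_n$ is the set of partitions of $\{1,\ldots,n\}$. As in \cite{IK} we put $\Phi_{\varphi,k}(\eta):=\langle\varphi^{\otimes k},\eta^{\odot k}\rangle$, with $\Phi_{\varphi,0}:=1$.

We denote by $\FR$ the set of sequences $m=(m^{(n)})_{n\in\NN_0}$ of symmetric non-negative Radon measures on $\RR^{dn}$, normalized by $m^{(0)}=1$. The \emph{Riesz functional} of $m$ is $L_m(P):=\sum_n\langle p^{(n)},m^{(n)}\rangle$ for $P\in\mathscr P_b$, so that $s_n(f)=L_m(Y_f^n)$.

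\begin{probl}[Full moment problem]\ \\
Given $m\in\FR$ and $K\in\{\ddot\Gamma,\Gamma\}$, find a Borel probability $\mu$ on $K$ such that $L_m(P)=\int P\,d\mu$ for all $P\in\mathscr P_b$.
\end{probl}

We then say that $m$ is \emph{realized} by $\mu$ on $K$. The \emph{correlation sequence} $\rho$ of $m$ consists of the symmetric signed Radon measures given by $\langle g,\rho^{(n)}\rangle:=L_m(\langle g,\eta^{\odot n}\rangle)$. Conversely, by \eqref{partitions} every $\rho\in\FR$ is the correlation sequence of exactly one $m\in\FR$, and $\mu$ has correlation measures $\rho$ if and only if it realizes $m$. Throughout, $m$ and $\rho$ are related in this way.

\begin{definition}[Hankel matrices]\ \\
For $P\in\mathscr P_b$ and $f\in B_c$ let $H(P,f):=\big(L_m(P\,Y_f^{i+j})\big)_{i,j\geq0}$. We write $H(P,f)\succeq0$ if this matrix is positive semi-definite, i.e.\ if $L_m(P\,p(Y_f)^2)\geq0$ for all $p\in\RR[y]$.
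\end{definition}

\begin{definition}[Local Stieltjes condition]\ \\
A sequence $\xi$ of signed Radon measures $\xi^{(n)}$ on $\RR^{dn}$ satisfies the \emph{local Stieltjes condition} if
\begin{equation}\label{S}\tag{S}
\sum_{n=1}^\infty\ \sup_{k\geq n}\,|\xi^{(k)}(\Lambda^k)|^{-\frac1{2k}}=\infty\quad\text{for every ball }\Lambda\subset\RR^d.
\end{equation}
A non-negative measure $\sigma$ on $[0,\infty)$ with finite moments $\sigma_n$ is \emph{of Stieltjes type} if $\sum_{n\geq1}\sigma_n^{-1/(2n)}=\infty$.
\end{definition}

Here $1/0=\infty$. For example, \eqref{S} holds if $|\xi^{(n)}(\Lambda^n)|\leq(C_\Lambda n\ln n)^{2n}$ for $n\geq2$. The following three lemmas are proved in Appendix~\ref{App1}.

\begin{lemma}\label{borel}
Let $k\in\NN_0$. If $H(\Phi_{\varphi,k},f)\succeq0$ for all $\varphi,f\in\Cp$, then this holds for all $\varphi,f\in B_c^+$.
\end{lemma}

\begin{lemma}\label{onedim}
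Let $\sigma$ be of Stieltjes type.
\begin{enumerate}[(i)]
\item The measures $|w|\sigma$, for $w\in\RR[y]$, and $\bar\sigma(dy):=\Ii_{[0,\infty)}(y)\,\sigma((y,\infty))\,dy$ are of Stieltjes type.
\item The polynomials are dense in $L^2(\sigma)$, and no other non-negative measure on the whole of $\RR$ has the same moments as $\sigma$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{growth}
Suppose that $m$ or $\rho$ satisfies \eqref{S}, and let $\Lambda$ be a ball. Then every probability on $[0,\infty)$ with moments $s_n(\Ii_\Lambda)$ is of Stieltjes type.
\end{lemma}

For probabilities on $[0,\infty)$ we write $\nu\leq_{st}\nu'$ if $\nu((y,\infty))\leq\nu'((y,\infty))$ for all $y$. For $\theta>0$ we denote by $\theta_*\nu$ the image of $\nu$ under $y\mapsto\theta y$.

\section{Realizability in terms of moment functions}\label{sec2}

\subsection{Previous results}\ \\
Let $\diag(A):=\{(z,z):z\in A\}$. For $\eta\in\ddot\Gamma$ and a bounded Borel set $A$, the polynomial
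$$D_A(\eta):=\eta^{\odot2}(\diag(A))=\eta^{\otimes2}(\diag(A))-\eta(A)$$
equals $\sum_{z\in A}\eta(\{z\})(\eta(\{z\})-1)\geq0$. So a measure realizing $m$ on $\ddot\Gamma$ is concentrated on $\Gamma$ if and only if
\begin{equation}\label{diag2}
m^{(2)}(\diag(\Lambda))=m^{(1)}(\Lambda)\quad\text{for every ball }\Lambda.
\end{equation}
We quote the result of Infusino and Kuna for comparison; it is not used below. Its growth hypothesis is recalled in Appendix~\ref{App2}.

\begin{theorem}[{\cite[Corollaries 2.10 and 2.11]{IK}}]\label{ThmIK}\ \\
A Stieltjes determining $m\in\FR$ is realized by a unique measure on $\ddot\Gamma$ if and only if $L_m(\Phi_{\varphi,k}h^2)\geq0$ for all $h\in\mathscr P$, $\varphi\in\Cp$ and $k\in\NN_0$. It is realized by a unique measure on $\Gamma$ if and only if these inequalities hold for $k\leq2$ and the equality in \eqref{diag2} holds for all compact $\Lambda$.
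\end{theorem}

\subsection{The moment problem on point configuration spaces without growth conditions}\ \\
We begin with finitely many sites. Inequalities between vectors are meant componentwise.

\begin{prop}\label{lattice}\ \\
Let $\ell$ be a linear functional on $\RR[x_1,\ldots,x_r]$. Suppose that $(\nu_a)_{a\in\NN^r}$ are probabilities on $\NN_0$ such that
$$\int y^n\nu_a(dy)=\ell((a\cdot x)^n),\qquad \nu_{ka}=k_*\nu_a,\qquad a\leq b\ \Rightarrow\ \nu_a\leq_{st}\nu_b$$
for all $n\in\NN_0$, $k\in\NN$ and $a,b\in\NN^r$. Then $\ell$ is represented by a probability on $\NN_0^r$.
\end{prop}

\begin{proof}
We couple all the $\nu_a$ through their quantile functions. The representing measure will be the law of the gradient of the quantile at a suitable point.

\emph{Step 1. Quantiles.} For $u\in(0,1)$ let
$$q(a,u):=\min\{j\in\NN_0:\nu_a([0,j])\geq u\},\qquad Q(u):=q((1,\ldots,1),u).$$
Under Lebesgue measure $q(a,\cdot)$ has law $\nu_a$. In particular $Q$ has moments of all orders. Moreover $q$ is non-decreasing in $a$ and $q(ka,u)=kq(a,u)$. Hence $q(a/k,u):=q(a,u)/k$ defines a monotone homogeneous extension to positive rational vectors.

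Let $W:=(1,2)^r$. For rational $t,t'\in W$ we have $t'\leq(1+|t'-t|_\infty)t$, and so
$$0\leq q(t,u)\leq2Q(u),\qquad q(t',u)-q(t,u)\leq2Q(u)\,|t'-t|_\infty.$$
Thus $q(\cdot,u)$ extends to a Lipschitz function on $W$. The extension is monotone, and $q(\theta t,u)=\theta q(t,u)$ whenever $t,\theta t\in W$. By dominated convergence,
\begin{equation}\label{qmom}
\int_0^1q(t,u)^n\,du=\ell((t\cdot x)^n),\qquad t\in W,\ n\in\NN_0.
\end{equation}

\emph{Step 2. Integer slopes.} Let $G_u:=\{g\in\NN_0^r:|g|_1\leq2Q(u)\}$. We claim that
\begin{equation}\label{selection}
q(t,u)\in\{g\cdot t:g\in G_u\}\quad\text{for all }t\in W,\ u\in(0,1).
\end{equation}
Suppose first that $q(\cdot,u)$ is differentiable at $t$, with gradient $g$. Monotonicity gives $g\geq0$ and homogeneity gives $q(t,u)=g\cdot t$. Hence $|g|_1\leq2Q(u)$. If $R\to\infty$ in $\NN$ and $a\in\NN^r$ stays at bounded distance from $Rt$, then
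$$q(a,u)=R\,q(a/R,u)=R\big(g\cdot t+g\cdot(a/R-t)+o(1/R)\big)=g\cdot a+o(1).$$
Therefore $g_i$ is the limit of the integers $q(a+e_i,u)-q(a,u)$, and so $g\in G_u$. By Rademacher's theorem such points $t$ are dense in $W$. As $G_u$ is finite, \eqref{selection} follows by continuity.

\emph{Step 3. A point far from the walls.} There are $t\in W$ and $c>0$ with
\begin{equation}\label{dioph}
|k\cdot t|\geq c\,|k|_1^{-r}\quad\text{for all }k\in\ZZ^r\setminus\{0\}.
\end{equation}
Indeed, the points of $W$ violating this for a given $k$ form a set of measure at most $2rc|k|_1^{-r-1}$, and the sum of these bounds is less than $1$ for small $c$. Fix such $t$ and $c$. By \eqref{selection} and \eqref{dioph} there is a unique $g(u)\in\ZZ^r$ with $q(t,u)=g(u)\cdot t$. It belongs to $G_u$ and is measurable in $u$.

Let $t+h\in W$, and suppose that $(4Q(u))^{r+1}|h|_\infty<c$. For distinct $g,g'\in G_u$ and $s\in[0,1]$ we have
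$$|(g-g')\cdot(t+sh)|\geq c\,(4Q(u))^{-r}-4Q(u)|h|_\infty>0.$$
So the finitely many closed sets $\{s\in[0,1]:q(t+sh,u)=g\cdot(t+sh)\}$, $g\in G_u$, are disjoint. They cover $[0,1]$ by \eqref{selection}. By connectedness, $q(t+h,u)=g(u)\cdot(t+h)$.

For all other $u$, both sides of the last equality still lie in $[0,4Q(u)]$. Using \eqref{qmom} we obtain
$$\Big|\ell\big(((t+h)\cdot x)^n\big)-\int_0^1\big(g(u)\cdot(t+h)\big)^ndu\Big|\leq\int_0^1(4Q)^n\Big(\frac{(4Q)^{r+1}|h|_\infty}{c}\Big)^{n+1}du=O(|h|_\infty^{n+1}).$$
The difference on the left is a polynomial in $h$ of degree at most $n$, so it vanishes identically. Since the powers of linear forms span $\RR[x_1,\ldots,x_r]$, the law of $g$ represents $\ell$.
\end{proof}

\begin{theorem}\label{ThmA}\ \\
A sequence $m\in\FR$ is realized on $\ddot\Gamma$ \underline{if and only if} there are probabilities $(\nu_f)_{f\in\mathcal S}$ on $\NN_0$ such that for all $f,g\in\mathcal S$
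\begin{align}
&\textstyle\int y^n\nu_f(dy)=s_n(f),\quad\forall n\in\NN_0,\label{A1}\\
&\nu_{kf}=k_*\nu_f,\quad\forall k\in\NN,\label{A2}\\
&\nu_f\leq_{st}\nu_g\quad\text{whenever }f\leq g.\label{A3}
\end{align}
It is realized on $\Gamma$ if and only if in addition \eqref{diag2} holds.
\end{theorem}

\begin{proof}\ \\
\textbf{Sufficiency}\\
For $j\in\NN$ divide $[-j,j)^d$ into half-open cubes $C_1,\ldots,C_r$ of side $2^{-j}$, with centres $z_1,\ldots,z_r$. Apply Proposition~\ref{lattice} to $\ell(P):=L_m(P(\eta(C_1),\ldots,\eta(C_r)))$ and to the measures $\nu_f$ with $f=\sum_ia_i\Ii_{C_i}$. This gives a random vector $(g_1,\ldots,g_r)$ in $\NN_0^r$. Let $\mu_j$ be the law of $\sum_ig_i\delta_{z_i}$.

If $f$ is continuous with compact support, then $f_j:=\sum_if(z_i)\Ii_{C_i}$ tends to $f$ uniformly, with supports in a fixed ball. Hence
\begin{equation}\label{limit}
\int Y_f^n\,d\mu_j=s_n(f_j)\longrightarrow s_n(f),\qquad n\in\NN_0.
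\end{equation}
In particular $\sup_j\int\eta(\Lambda)\mu_j(d\eta)<\infty$ for every ball $\Lambda$. A sequence of point processes is relatively compact as soon as its counts in each bounded set are tight \cite[Section 11.1]{DVJ}. So a subsequence of $(\mu_j)$ converges weakly to a probability $\mu$ on $\ddot\Gamma$.

The functions $Y_f^n$ are continuous, and uniformly integrable by \eqref{limit} with $2n$ in place of $n$. Thus $\int Y_f^nd\mu=s_n(f)$. A symmetric Radon measure is determined by its values on the functions $f^{\otimes n}$, so $\mu$ realizes $m$.

\noindent\textbf{Necessity}\\
Take for $\nu_f$ the law of $Y_f$ under a realizing measure.

The statement about $\Gamma$ follows from the observation leading to \eqref{diag2}.
\end{proof}

\subsection{The moment problem on the set of multiple point configurations $\ddot\Gamma$}\ \\
Under \eqref{S} there is only one candidate for $\nu_f$, and its monotonicity in $f$ comes from the shifts of degree one.

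\begin{lemma}\label{mono}\ \\
Suppose that $m$ or $\rho$ satisfies \eqref{S} and that $H(1,f)\succeq0$ and $H(Y_\varphi,f)\succeq0$ for all $\varphi,f\in\Cp$. Then for each $f\in B_c^+$ there is a unique probability $\nu_f$ on $\RR$ with moments $s_n(f)$, and it is of Stieltjes type. Moreover $\nu_{\theta f}=\theta_*\nu_f$ for $\theta>0$, and $\nu_f\leq_{st}\nu_g$ for $f\leq g$.
\end{lemma}

\begin{proof}
By Lemma~\ref{borel} the hypothesis extends to $\varphi,f\in B_c^+$. Since $H(1,f)\succeq0$ and $H(Y_f,f)\succeq0$, Stieltjes' theorem provides a probability $\nu_f$ on $[0,\infty)$ with moments $s_n(f)$. It is of Stieltjes type by Lemma~\ref{growth}, because $s_n(f)\leq\|f\|_\infty^ns_n(\Ii_\Lambda)$ for a ball $\Lambda$ containing the support of $f$. Lemma~\ref{onedim} gives uniqueness, and hence homogeneity.

Let $v:=g-f\geq0$. The functional $p\mapsto\int_0^1L_m(Y_v\,p(Y_{f+sv}))\,ds$ on $\RR[y]$ is non-negative on squares. By Hamburger's theorem it is represented by a non-negative measure $\tau$ on $\RR$. We have
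$$\int y^nd\tau=\int_0^1L_m(Y_vY_{f+sv}^n)\,ds=\frac{s_{n+1}(g)-s_{n+1}(f)}{n+1}=\int y^nd\bar\nu_g-\int y^nd\bar\nu_f.$$
So $\bar\nu_g$ and $\bar\nu_f+\tau$ have the same moments, and they coincide by Lemma~\ref{onedim}. Thus $\nu_f((y,\infty))\leq\nu_g((y,\infty))$ for almost all $y\geq0$, and by right continuity for all.
\end{proof}

\begin{theorem}\label{ThmB}\ \\
Let $m\in\FR$ and suppose that $m$ or $\rho$ satisfies \eqref{S}. Then the following are equivalent.
\begin{enumerate}[(a)]
\item $m$ is realized on $\ddot\Gamma$.
\item $H(\Phi_{\varphi,k},f)\succeq0$ for all $\varphi,f\in\Cp$ and $k\in\NN_0$.
\item $H(1,f)\succeq0$ and $H(Y_\varphi,f)\succeq0$ for all $\varphi,f\in\Cp$, and
$$H\big((Y_f-j)(Y_f-j-1),f\big)\succeq0,\quad\forall f\in\mathcal S,\ \forall j\in\NN_0.$$
\end{enumerate}
In this case the realizing measure is unique.
\end{theorem}

\begin{proof}\ \\
\textbf{Necessity and uniqueness}\\
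All the shifts in (b) and (c) are non-negative on $\ddot\Gamma$, so (a) implies (b) and (c). Lemma~\ref{mono} then shows that $Y_f$ has law $\nu_f$ under every realizing measure, for all $f\in B_c^+$. This determines the Laplace functional, and hence the measure.

\noindent\textbf{Sufficiency of (c)}\\
By Lemma~\ref{mono} and Theorem~\ref{ThmA} we only have to show that $\nu_f(\NN_0)=1$ for $f\in\mathcal S$. Let $w(y):=(y-j)(y-j-1)$. Then $\int wp^2d\nu_f\geq0$ for all polynomials $p$. By Lemma~\ref{onedim} we can let $p$ tend to $\Ii_{(j,j+1)}$ in $L^2(|w|\nu_f)$. This gives $\nu_f((j,j+1))=0$.

\noindent\textbf{Sufficiency of (b)}\\
Again Lemma~\ref{mono} applies, and it remains to show that $\nu_f(\NN_0)=1$ for $0\neq f\in\mathcal S$. Write $f=\sum_{i=1}^ra_i\Ii_{A_i}$ with $a_i\in\NN$ and disjoint $A_i$, and put $x_i:=\eta(A_i)$. For $t\in(0,\infty)^r$ let $\nu_t$ be the measure associated to $\sum_it_i\Ii_{A_i}$. Define
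$$F(t):=\int e^{-y}\nu_t(dy),\qquad G(w):=F(-\ln w_1,\ldots,-\ln w_r),\quad w\in(0,1)^r.$$
These functions take values in $[0,1]$. They are continuous, because $\theta^{-1}t\leq t'\leq\theta t$ implies $\int e^{-\theta y}d\nu_t\leq F(t')\leq\int e^{-y/\theta}d\nu_t$.

\emph{Step 1. For $k\in\NN$ and $v\in[0,\infty)^r$, the distribution $(v\cdot\nabla)^kG$ is non-negative.}
Fix $T>0$. Let $\sigma:=(1+y)^k\nu_{(T,\ldots,T)}$ and $I\psi(y):=\int_0^y\psi$. For $1\leq l\leq k$, the function $|I^l\psi|$ is bounded on $[0,\infty)$ by the non-decreasing function $(1+y)^k\int_0^y|\psi|$. Stochastic monotonicity and Fubini's theorem give
$$\int|I^l\psi|\,d\nu_t\leq\int|\psi|\,d\bar\sigma,\qquad t\in(0,T)^r.$$
By Lemma~\ref{onedim} there are polynomials $p_j\to e^{-y/2}$ in $L^2(\bar\sigma)$, so that $p_j^2\to e^{-y}$ in $L^1(\bar\sigma)$. Now $I^l(e^{-y})-(-1)^le^{-y}$ is a polynomial of degree less than $l$. Hence, uniformly on $(0,T)^r$,
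$$L_m\big((I^lp_j^2)(t\cdot x)\big)=\int I^l(p_j^2)\,d\nu_t\longrightarrow(-1)^lF(t)+R_l(t),$$
where $R_l$ is a polynomial of degree less than $l$. Applying $\partial_t^\alpha$ with $|\alpha|=l$ we get, in the sense of distributions,
$$L_m\big(x^\alpha p_j(t\cdot x)^2\big)\longrightarrow(-\partial_t)^\alpha F,\qquad1\leq|\alpha|\leq k.$$

In the variables $w_i=e^{-t_i}$ we have $-\partial_{t_i}=w_i\partial_{w_i}$ and $(w_i\partial_{w_i})_n=w_i^n\partial_{w_i}^n$. For $|\alpha|=k$ the polynomial $(x)_\alpha:=\prod_i(x_i)_{\alpha_i}$ has no constant term, so $L_m((x)_\alpha\,p_j(t\cdot x)^2)\to w^\alpha\partial_w^\alpha G$. For $\varphi_w:=\sum_i(v_i/w_i)\Ii_{A_i}$ we have
$$\Phi_{\varphi_w,k}=\sum_{|\alpha|=k}\frac{k!}{\alpha!}\,v^\alpha w^{-\alpha}(x)_\alpha.$$
Thus on $(e^{-T},1)^r$ the distribution $(v\cdot\nabla)^kG$ is the limit of the functions $L_m(\Phi_{\varphi_w,k}\,p_j(t\cdot x)^2)$. These are non-negative by (b) and Lemma~\ref{borel}. As $T$ is arbitrary, the claim follows.

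\emph{Step 2. On $(0,\frac13)^r$ the function $G$ is smooth, with bounded derivatives of each order.}
For $\varepsilon<\frac13$ let $G_\varepsilon$ be the convolution of $G$ with a smooth probability density supported in $[-\varepsilon,\varepsilon]^r$. Let $w\in(\varepsilon,\frac13)^r$ and $v\in[0,\frac13]^r$. By Step~1 all terms in Taylor's formula for $G_\varepsilon(w+v)$ around $w$, including the remainder, are non-negative. Hence
$$0\leq(v\cdot\nabla)^kG_\varepsilon(w)\leq k!\,G_\varepsilon(w+v)\leq k!.$$
The coefficients of a polynomial of degree $k$ in $v$ are controlled by its supremum on $[0,\frac13]^r$. So the derivatives of $G_\varepsilon$ of order $k$ are bounded independently of $w$ and $\varepsilon$. The Arzel\`a--Ascoli theorem gives the claim.

\emph{Step 3. Conclusion.} By homogeneity,
$$\gamma(s):=\int s^y\nu_f(dy)=G(s^{a_1},\ldots,s^{a_r}),\qquad0<s<1.$$
Since $a_i\in\NN$, Step~2 shows that every derivative of $\gamma$ is bounded on $(0,\frac13)$. Assume that $\nu_f([0,k-1]\setminus\NN_0)=0$, which is trivial for $k=1$. Then
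$$\gamma^{(k)}(s)=\int(y)_k\,s^{y-k}\nu_f(dy)\geq\int_{(k-1,k)}(y)_k\,s^{y-k}\nu_f(dy).$$
The right-hand side tends to $\infty$ as $s\downarrow0$ unless $\nu_f((k-1,k))=0$. By induction, $\nu_f(\NN_0)=1$.
\end{proof}

\section{Realizability in terms of correlation functions}\label{sec3}

\subsection{Random test functions}\ \\
We call $\rho$ \emph{diagonal-free} if for every $n\geq2$ the restriction of $\rho^{(n)}$ to $\{z_1=z_2\}$ is zero. By symmetry, $|\rho^{(n)}|$ is then concentrated on the $n$-tuples of distinct points. This property is necessary for realizability on $\Gamma$. It is automatic if $\rho^{(n)}\ll\sigma^{\otimes n}$ for all $n$ and some non-atomic $\sigma\in\mathcal R(\RR^d)$. For such sequences the shifted Hankel conditions follow from the unshifted ones, whatever the growth of the moments.

\begin{prop}\label{marking}\ \\
Let $\rho$ be diagonal-free and let $H(1,f)\succeq0$ for all $f\in\Cp$. Then $H(\Phi_{\varphi,k},f)\succeq0$ for all $\varphi,f\in B_c^+$ and $k\in\NN_0$.
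\end{prop}

\begin{proof}
We add rare and high random peaks to $f$, and choose a polynomial which selects the event that exactly $k$ points are hit by them.

\emph{Step 1.} Let $M>0$ and $\varepsilon>0$ with $\varepsilon\|\varphi\|_\infty\leq1$. Attach independent random variables $U_C$, uniform on $(0,1)$, to the half-open dyadic cubes $C$ of side $2^{-j}$. Set
$$f_j(z):=f(z)+M\,\Ii_{\{U_C<\varepsilon\varphi(z)\}},\qquad z\in C.$$
These random functions belong to $B_c^+$, are uniformly bounded and vanish outside a fixed ball. Their moments $\EE f_j^l=\kappa_l:=(1-\varepsilon\varphi)f^l+\varepsilon\varphi\,(f+M)^l$ do not depend on $j$. The values of $f_j$ at finitely many distinct points are independent for large $j$. Since $\rho$ is diagonal-free, \eqref{partitions} and dominated convergence give
\begin{equation}\label{psin}
\EE\,s_n(f_j)\longrightarrow L_m(\Psi_n),\qquad\Psi_n(\eta):=\sum_{\pi\in\Pi_n}\Big\langle\bigotimes_{B\in\pi}\kappa_{|B|},\eta^{\odot|\pi|}\Big\rangle.
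\end{equation}

For a finite configuration $\eta=\sum_i\delta_{z_i}$ we have $\Psi_n(\eta)=\EE(Y_f(\eta)+M\sum_i\beta_i)^n$, where the $\beta_i$ are independent Bernoulli variables with means $\varepsilon\varphi(z_i)$. With $\Delta P(y):=P(y+M)-P(y)$, this reads
$$\Psi_n(\eta)=\Big(\prod_i\big(1+\varepsilon\varphi(z_i)\Delta\big)\Big)y^n\Big|_{y=Y_f(\eta)}=\sum_{l=0}^n\frac{\varepsilon^l}{l!}\,\Phi_{\varphi,l}(\eta)\,\Delta^ly^n\Big|_{y=Y_f(\eta)}.$$
The two outer expressions therefore agree in $\mathscr P_b$. By Lemma~\ref{borel}, $L_m(p(Y_{f_j})^2)\geq0$ for every $p\in\RR[y]$. Taking expectations and using \eqref{psin}, we obtain
\begin{equation}\label{master}
\sum_{l=0}^{2\deg p}\frac{\varepsilon^l}{l!}\sum_{i=0}^l(-1)^{l-i}\binom li\,L_m\big(\Phi_{\varphi,l}\;p(Y_f+iM)^2\big)\geq0.
\end{equation}

\emph{Step 2.} Fix $k$ and a polynomial $q$ of degree $e$. Choose $J\in\NN$ with $2J>(2e+1)k+2e$. For large $M$ apply \eqref{master} with
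$$\varepsilon:=M^{-2e-1},\qquad p(y):=q(y-kM)\Big(\frac{(y/M)_k}{k!}\Big)^J.$$
The degree of $p$ does not depend on $M$. As $M\to\infty$, the coefficients of $y\mapsto p(y+iM)$ are $O(M^{e-J})$ for $i<k$, because $(i+y/M)_k$ contains the factor $y/M$. They converge to those of $q$ for $i=k$, and they are $O(M^e)$ for $i>k$.

Divide \eqref{master} by $\varepsilon^k$. The terms with $i<k$ are $O(\varepsilon^{-k}M^{2e-2J})$, and the terms with $i\geq k$ and $l>k$ are $O(\varepsilon M^{2e})$. All of them tend to zero. The only remaining term is the one with $i=l=k$, which tends to $L_m(\Phi_{\varphi,k}\,q(Y_f)^2)/k!$. So this number is non-negative.
\end{proof}

\subsection{The moment problem on the set of simple point configurations $\Gamma$}

\begin{theorem}\label{ThmC}\ \\
Let $m\in\FR$ and suppose that $m$ or $\rho$ satisfies \eqref{S}. Then the following are equivalent.
\begin{enumerate}[(a)]
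\item $m$ is realized on $\Gamma$.
\item $\rho$ is diagonal-free and $H(1,f)\succeq0$ for all $f\in\Cp$.
\item \eqref{diag2} holds, and $H(1,f)\succeq0$ and $H(\Phi_{\varphi,2},f)\succeq0$ for all $\varphi,f\in\Cp$.
\end{enumerate}
In this case the realizing measure is unique.
\end{theorem}

\begin{proof}\ \\
\textbf{Sufficiency of (b)}\\
By Proposition~\ref{marking} and Theorem~\ref{ThmB}, $m$ is realized by a unique measure on $\ddot\Gamma$. It is concentrated on $\Gamma$, because $\rho^{(2)}(\diag(\Lambda))=0$ is the same as \eqref{diag2}.

\noindent\textbf{Sufficiency of (c)}\\
We show that $\rho$ is diagonal-free. Let $A$ be a bounded Borel set and $f\in B_c^+$. Summing over the dyadic cubes $C$ of side $2^{-j}$, we have
$$\sum_C\Phi_{\Ii_{A\cap C},2}(\eta)=\eta^{\otimes2}\Big(\bigcup_C(A\cap C)^2\Big)-\eta(A).$$
The union decreases to $\diag(A)$ as $j\to\infty$. By Lemma~\ref{borel} and dominated convergence, $H(D_A,f)\succeq0$.

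For a ball $\Lambda\supset A$, the non-negative numbers $L_m(D_A)$ and $L_m(D_{\Lambda\setminus A})$ have sum zero by \eqref{diag2}. So the upper left entry of $H(D_A,f)$ vanishes, and with it the whole first row. By polarization,
$$L_m\big(D_A\,\eta(B_1)\cdots\eta(B_l)\big)=0$$
for all $l\in\NN_0$ and all bounded Borel sets $A,B_1,\ldots,B_l$. Integrating out $z_n,\ldots,z_3$ in \eqref{fact} shows that, for bounded Borel sets $A_i$, the polynomial $\eta^{\odot n}(\diag(A)\times A_3\times\cdots\times A_n)$ is a linear combination of products of this form. Hence $\rho^{(n)}$ vanishes on all sets $\diag(A)\times A_3\times\cdots\times A_n$. By the $\pi$--$\lambda$ theorem its restriction to $\{z_1=z_2\}$ is zero.

\noindent\textbf{Necessity}\\
For $\eta\in\Gamma$ the measure $\eta^{\odot n}$ is non-negative and does not charge $\{z_1=z_2\}$. So (a) implies (b) and (c).
\end{proof}

Condition (c) consists of part of the conditions for $\Gamma$ in Theorem~\ref{ThmIK}. For correlation functions in the usual sense, (b) takes the following form.

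\begin{corollary}\ \\
Let $\rho_n\geq0$, $n\in\NN$, be symmetric locally integrable functions on $\RR^{dn}$ such that the measures $\rho_n\,dz$ satisfy \eqref{S}. They are the correlation functions of a point process \underline{if and only if} for every $f\in\Cp$ the numbers $s_0(f):=1$ and
$$s_n(f)=\sum_{\{B_1,\ldots,B_k\}\in\Pi_n}\int_{\RR^{dk}}f(z_1)^{|B_1|}\cdots f(z_k)^{|B_k|}\rho_k(z_1,\ldots,z_k)\,dz_1\cdots dz_k,\qquad n\in\NN,$$
are the moments of a real random variable. The point process is then unique and simple.
\end{corollary}

\section{Limits of the one-dimensional criteria}\label{sec4}

Let us call $m$ \emph{separately realizable} on $K$ if for every $f\in B_c$, of arbitrary sign, there is a probability $\mu_f$ on $K$ with $\int Y_f^nd\mu_f=s_n(f)$ for all $n$. This is the strongest necessary condition which looks at one sequence $(s_n(f))_n$ at a time. It implies \eqref{headline} and the displayed condition in Theorem~\ref{ThmB}(c).

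\subsection{The role of the growth condition}\ \\
One might hope that separate realizability characterizes correlation functions with no growth assumption. This is false.

\begin{prop}\label{Ex1}\ \\
There is $m\in\FR$ whose correlation measures have bounded non-negative densities, which is separately realizable on $\Gamma$, and for which $L_m(h^2)<0$ for some $h\in\mathscr P$.
\end{prop}

By Proposition~\ref{marking}, this $m$ satisfies (b) and (c) in both Theorem~\ref{ThmB} and Theorem~\ref{ThmC}. So \eqref{S} cannot be omitted from either theorem.

\begin{proof}
Let $A,A'$ be disjoint closed unit cubes. Let $\beta_{n,n'}$ be the law of the configuration formed by $n$ uniform points in $A$ and $n'$ uniform points in $A'$, all independent. Put
$$N:=2\cdot8^9,\qquad w_j:=64\cdot2^{-j(j-1)/2},\qquad\mu:=\sum_{j\geq1}w_j\sum_{n=0}^{N^j}(\beta_{n,1}+\beta_{1,n}).$$
This is a finite measure on $\Gamma$ with moments of all orders and total mass larger than $1$. Define $m$ by $L_m(P):=c\,(\int Pd\mu-P(0))$, where $c>0$ is the normalizing constant. For $n\geq1$, the measures $m^{(n)}$ and $\rho^{(n)}$ are those of $c\mu$, so they have the required form. The polynomial $h:=(\eta(A)-1)(\eta(A')-1)$ vanishes $\mu$-a.e., whence $L_m(h^2)=-c$. Replacing $\Ii_A,\Ii_{A'}$ by smooth cut-offs with disjoint supports makes $h$ an element of $\mathscr P$.

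Fix $f\in B_c$ and let $\sigma$ be the image of $\mu$ under $Y_f$. It suffices to find a signed measure $\tau$ with $|\tau|\leq\sigma$ and $\int p\,d\tau=p(0)$ for all $p\in\RR[y]$. Indeed, we can then take $\mu_f:=c\,(1-\frac{d\tau}{d\sigma}(Y_f))\,\mu$.

Under $\beta_{n,n'}$ the statistic $Y_f$ has the law of $S_n+S'_{n'}$, where $S$ and $S'$ are independent random walks with bounded steps starting at $0$. For $j\geq0$ let $Z_j$ be the first term of largest modulus in the list $S_n+S'_1$, $S_1+S'_n$, $0\leq n\leq N^j$. Then
\begin{equation}\label{dom}
\sum_{j\geq1}w_j\operatorname{Law}(Z_j)\leq\sigma.
\end{equation}
Let $b_j$ be a median of $|Z_j|$. If $b_0=0$, then $\sigma(\{0\})\geq w_1/2$ and $\tau:=\delta_0$ will do. Assume now that $b_0>0$.

Since $|Z_j|\geq b_j$ with probability at least $\frac12$, one of the four walks $\pm S,\pm S'$ rises by $b_j/2$ within $N^j$ steps with probability at least $\frac18$. By the strong Markov property it rises by $4b_j$ within $8N^j$ steps with probability at least $8^{-8}$. The first $N^{j+1}$ steps consist of $2\cdot8^8$ independent blocks of this length. Hence, with probability at least $1-e^{-2}>\frac34$, two positions of this walk up to time $N^{j+1}$ differ by at least $4b_j$, and then $|Z_{j+1}|\geq2b_j$. Consequently the events
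$$E_j:=\{2b_{j-1}\leq|Z_j|\leq b_j\},\qquad j\geq1,$$
have probability at least $\frac14$.

Let $X_j$, $j\geq1$, be independent, with $X_j$ distributed as $Z_j$ conditioned on $E_j$. Then $\operatorname{Law}(X_j)\leq4\operatorname{Law}(Z_j)$, and almost surely
$$|X_{j+1}|\geq2|X_j|>0,\qquad|X_j|\leq(N^j+1)\|f\|_\infty.$$
Lagrange interpolation gives $p(0)=\sum_{j\leq J}p(X_j)\prod_{i\leq J,\,i\neq j}(1-X_j/X_i)^{-1}$ for $J>\deg p$. As $\prod_{l\geq1}(1-2^{-l})>\frac14$, the modulus of the product is at most
$$\prod_{l\geq1}(1-2^{-l})^{-1}\prod_{l=1}^{j-1}(2^l-1)^{-1}\leq16\cdot2^{-j(j-1)/2}=\frac{w_j}4.$$
Letting $J\to\infty$, dominated convergence yields $p(0)=\sum_jc_j\,p(X_j)$. The random coefficients $c_j$ do not depend on $p$ and satisfy $|c_j|\leq w_j/4$. By \eqref{dom}, the measure $\tau:=\sum_j\EE[c_j\delta_{X_j}]$ has the required properties.
\end{proof}

\subsection{The role of the shifts of degree one}\ \\
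The next example shows that Theorem~\ref{ThmC}(b) has no counterpart for multiple configurations. It also shows that neither \eqref{A3} in Theorem~\ref{ThmA} nor the conditions $H(Y_\varphi,f)\succeq0$ in Theorem~\ref{ThmB}(c) can be dropped.

\begin{prop}\label{Ex2}\ \\
There is $m\in\FR$ satisfying \eqref{S} which is separately realizable on $\ddot\Gamma$ but not realizable on $\ddot\Gamma$.
\end{prop}

\begin{proof}
Fix $z_1\neq z_2$ and identify $x\in[0,\infty)^2$ with $x_1\delta_{z_1}+x_2\delta_{z_2}$. Then $Y_f=t\cdot x$ with $t_i=f(z_i)$. Let
$$\lambda:=\delta_{(1,1)}+\sum_{j\geq0}e^{-j}\big(\delta_{(j^2,0)}+\delta_{(0,j^2)}\big),\qquad\ell(P):=\int_0^1(\partial_1P)(s,s)\,ds.$$
For small $\varepsilon>0$ let $L_m$ be the normalized multiple of $P\mapsto\int Pd\lambda+\varepsilon\ell(P)$. Since $\ell$ is non-negative on monomials, $m\in\FR$. Moreover $L_m((x_1+x_2)^n)\leq(Cn)^{2n}$, so \eqref{S} holds.

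For separate realizability it suffices to find a constant $C_0$ and, for each $t\in\RR^2$, a signed measure $\tau_t$ with $|\tau_t|\leq C_0\lambda$ and
$$\int p(t\cdot x)\,\tau_t(dx)=\ell(p(t\cdot x))=t_1\int_0^1p'(s(t_1+t_2))\,ds,\qquad p\in\RR[y].$$
We then take $\varepsilon:=1/C_0$ and normalize $\lambda+\varepsilon\tau_t$. If $t_1=0$, let $\tau_t:=0$. If $0<|t_1|\leq2|t_1+t_2|$, let
\begin{equation}\label{taut}
\tau_t:=\frac{t_1}{t_1+t_2}\big(\delta_{(1,1)}-\delta_{(0,0)}\big).
\end{equation}
In the remaining case we may rescale $t$ to $(1,-b)$ with $\frac12<b<\frac32$. The entire function
$$\Theta(y):=\sin(\pi\sqrt y)\,\sinh(\pi\sqrt{y/b})$$
has simple zeros, located at the points $j^2$ and $-bj^2$, $j\in\NN_0$. These are the values of $t\cdot x$ at $(j^2,0)$ and $(0,j^2)$. We have $\Theta'(0)=\pi^2/\sqrt b$ and, for $j\geq1$,
$$|\Theta'(j^2)|=\frac\pi{2j}\sinh\frac{\pi j}{\sqrt b},\qquad|\Theta'(-bj^2)|=\frac\pi{2bj}\sinh(\pi j\sqrt b).$$
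So $|\Theta'|\geq\delta e^j$ at these zeros, with $\delta>0$ independent of $j$ and $b$. Furthermore $|\Theta(y)|\geq\delta'e^R$ on the circles $|y|=R^2$ for which $R$ has distance at least $\frac1{10}$ from $\ZZ\cup\sqrt b\,\ZZ$, and there are arbitrarily large such $R$. The residue theorem gives
$$p(y)=\sum_{\Theta(a)=0}\frac{p(a)}{\Theta'(a)}\,\frac{\Theta(y)}{y-a}.$$
The entire functions $\Theta(y)/(y-a)$ are bounded on the unit disc uniformly in $a$ and $b$, and so are their derivatives on $[-\frac12,\frac12]$. Therefore $\int_0^1p'(s(1-b))ds=\sum_ac_ap(a)$, where $c_a$ does not depend on $p$ and $|c_a|\leq C_0e^{-j}$ for $a\in\{j^2,-bj^2\}$. This defines $\tau_t$.

Suppose that $\mu$ realizes $m$, and let $f=t_1\Ii_{\{z_1\}}+t_2\Ii_{\{z_2\}}$ with $t_1,t_2>0$. By Lemma~\ref{onedim}, the law of $Y_f$ under $\mu$ is its law under the normalized measure $\lambda+\varepsilon\tau_t$. By \eqref{taut},
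$$\mu\big(\eta(\{z_1,z_2\})=0\big)=\mu(Y_f=0)=\frac1{\lambda(\NN_0^2)}\Big(2-\frac{\varepsilon t_1}{t_1+t_2}\Big).$$
This is impossible, as the left-hand side does not depend on $t$.
\end{proof}

\subsection{The role of integrality}\ \\
In \cite[Theorem 2.6]{IK}, the moment sequences of random sub-probabilities are characterized by $L_m(Ph^2)\geq0$ for all $h\in\mathscr P$ and $P\in\{1,Y_\varphi,1-Y_\varphi^2\}$, where $\varphi\in\Cp$ and $\varphi\leq1$. Here one cannot restrict $h$ to polynomials in one linear statistic.

\begin{prop}\label{Ex3}\ \\
There is $m\in\FR$ satisfying \eqref{S} such that $H(P,f)\succeq0$ for all these $P$ and all $f\in B_c$, but $L_m(h^2)<0$ for some $h\in\mathscr P$.
\end{prop}

By Lemma~\ref{mono}, it follows that Theorem~\ref{ThmA} fails if $\ddot\Gamma$ and $\NN_0$ are replaced by $\mathcal R(\RR^d)$ and $[0,\infty)$.

\begin{proof}
We use two sites as before. Let $T:=\{x\in[0,\infty)^2:x_1+x_2\leq1\}$ and let $U$ be the disc of radius $\frac1{50}$ centred at $(\frac15,\frac15)$. Let $L_m(P)$ be the normalized multiple of $\int_TP\,(1-2\cdot\Ii_U)\,dx$. The dilated disc $2U$ lies in $T\setminus U$, so $L_m$ is non-negative on monomials and $m\in\FR$. The total masses of the $m^{(n)}$ are bounded, so \eqref{S} holds. Approximating uniformly on $T$ a non-zero continuous function supported in $U$, we find a polynomial $h$ with $L_m(h^2)<0$.

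Each of the shifts $P$ is concave and non-negative on $T$. A chord $J$ of $T$ which meets $U$ has length at least $\frac15$. Hence
$$\int_JP\,(1-2\cdot\Ii_U)\geq\Big(\frac12\cdot\frac15-\frac4{50}\Big)\max_JP\geq0.$$
On the other chords the integral is trivially non-negative. Since $Y_f$ is constant along a family of parallel chords, Fubini's theorem gives $H(P,f)\succeq0$.
\end{proof}

\section{Appendix}

\subsection{Proofs of the auxiliary results}\label{App1}

\begin{proof}[Proof of Lemma~\ref{borel}]
Let $\Lambda$ be an open ball containing the supports of $\varphi,f\in B_c^+$. Choose a finite measure $\lambda$ on $\Lambda$ with respect to which the one-point marginals of all the restrictions $m^{(n)}|_{\Lambda^n}$ are absolutely continuous. Then $\varphi$ and $f$ are $\lambda$-a.e.\ limits of uniformly bounded sequences in $\Cp$ supported in $\Lambda$. Each entry of $H(\Phi_{\varphi,k},f)$ is a finite linear combination of integrals of tensor products of powers of $\varphi$ and $f$ against the $m^{(n)}$. By dominated convergence the entries converge along the approximation, and this preserves positive semi-definiteness.
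\end{proof}

\begin{proof}[Proof of Lemma~\ref{onedim}]
(i) We may assume $\sigma_1>0$. By log-convexity $\sigma_{n+1}/\sigma_n\geq\sigma_1/\sigma_0$. The $n$-th moment of $\bar\sigma$ is $\sigma_{n+1}/(n+1)$. So the $n$-th moments of both measures are at most $C\sigma_{n+j}$ for some fixed $C$ and $j$. With $u_n:=\sigma_n^{-1/(2n)}$ we have
$$\sigma_{n+j}^{-1/(2n)}=u_{n+j}^{1+j/n}\geq e^{-j}(u_{n+j}-e^{-n}),$$
as one sees by distinguishing whether $u_{n+j}\geq e^{-n}$ or not. The sum of the right-hand sides diverges.

(ii) We use two classical theorems on a measure $\omega$ on $\RR$ with finite moments $\omega_n$, see \cite{Sch}. By Carleman's theorem, $\omega$ is determinate if $\sum_n\omega_{2n}^{-1/(2n)}=\infty$. By M.~Riesz' theorem, $\omega$ is determinate if and only if the polynomials are dense in $L^2((1+y^2)\omega)$, and then they are also dense in $L^2(\omega)$.

The symmetric measure $\omega$ whose image under $y\mapsto y^2$ is $\sigma$ satisfies Carleman's condition. So the polynomials are dense in $L^2(\omega)$. Taking even parts, they are dense in $L^2(\sigma)$. By (i) the same applies to $(1+y^2)\sigma$, and hence $\sigma$ is determinate on $\RR$.
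\end{proof}

\begin{proof}[Proof of Lemma~\ref{growth}]
Let $\nu$ be such a probability and $s_n:=s_n(\Ii_\Lambda)=m^{(n)}(\Lambda^n)$. By H\"older's inequality $u_n:=s_n^{-1/(2n)}$ is non-increasing. This settles the case where $m$ satisfies \eqref{S}.

Suppose that $\rho$ satisfies \eqref{S}, and let $a_n:=\rho^{(n)}(\Lambda^n)=\int(y)_n\,d\nu$. We have $(y)_n\geq(y/2)^n$ for $y\geq2n$ and $|(y)_n|\leq(2n)^n$ for $0\leq y\leq2n$. Therefore $s_n\leq2^n|a_n|+2(4n)^n$, and for some $c>0$
$$u_n\geq c\,\min\big\{|a_n|^{-1/(2n)},\,n^{-1/2}\big\}.$$
If the minimum equals $n^{-1/2}$ for infinitely many $n$, then $u_1+\cdots+u_n\geq c\sqrt n$ for these $n$. Otherwise $u_n\geq c\sup_{k\geq n}|a_k|^{-1/(2k)}$ for all large $n$. In both cases $\sum_nu_n=\infty$.
\end{proof}

\subsection{Comparison with the growth condition in \cite{IK}}\label{App2}\ \\
According to \cite[Definition 2.1]{IK}, a sequence $\xi\in\FR$ is Stieltjes determining if there are a total subset $E$ of $\mathcal C_c^\infty(\RR^d)$ and numbers $\xi_n$ such that
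$$|\langle f_1\otimes\cdots\otimes f_{2n},\xi^{(2n)}\rangle|\leq\xi_n^2\quad\text{for all }f_1,\ldots,f_{2n}\in E$$
and the class $C\{\sqrt{\xi_n}\}$ is quasi-analytic. By the Denjoy--Carleman theorem, the latter means that $\sum_n\sup_{k\geq n}\xi_k^{-1/(2k)}=\infty$.

Suppose that the non-negative functions in the span of $E$ have no common zero. Then for every ball $\Lambda$ the span contains some $\chi\geq\Ii_\Lambda$, and so
$$\xi^{(2n)}(\Lambda^{2n})\leq\langle\chi^{\otimes2n},\xi^{(2n)}\rangle\leq C_\Lambda^{2n}\xi_n^2.$$
Hence $\xi$ satisfies \eqref{S}.

This assumption on $E$ holds for the explicit set in \cite[Lemma 3.8]{IK}. It also holds whenever $E$ is closed under multiplication, since a total set has no common zero and $E$ then contains the squares of its elements. Closedness under multiplication is a hypothesis of \cite[Lemma 3.6]{IK}, from which \cite[Theorems 3.9 and 3.10]{IK} are derived. For total sets without the above property we make no claim about Theorems~\ref{ThmB} and~\ref{ThmC}, whereas Theorem~\ref{ThmA} applies to every sequence in $\FR$.

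\begin{thebibliography}{99}
\bibitem{BGKP} A. Belton, D. Guillot, A. Khare and M. Putinar, Moment-sequence transforms, \emph{J. Eur. Math. Soc.} 24 (2022), 3109--3160.
\bibitem{BKKL} Yu. M. Berezansky, Yu. G. Kondratiev, T. Kuna and E. Lytvynov, On a spectral representation for correlation measures in configuration space analysis, \emph{Methods Funct. Anal. Topology} 5 (1999), no. 4, 87--100.
\bibitem{BL} D. Berger and A. Lindner, A Cram\'er--Wold device for infinite divisibility of $\ZZ^d$-valued distributions, arXiv:2011.08530.
\bibitem{BS} A. Borichev and M. Sodin, The Hamburger moment problem and weighted polynomial approximation on discrete subsets of the real line, \emph{J. Anal. Math.} 76 (1998), 219--264.
\bibitem{DVJ} D. J. Daley and D. Vere-Jones, \emph{An Introduction to the Theory of Point Processes}, Vol. II, 2nd ed., Springer, 2008.
\bibitem{Horn} R. A. Horn, The theory of infinitely divisible matrices and kernels, \emph{Trans. Amer. Math. Soc.} 136 (1969), 269--286.
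\bibitem{IKKM} M. Infusino, S. Kuhlmann, T. Kuna and P. Michalski, Moment problem for algebras generated by a nuclear space, arXiv:2301.12949.
\bibitem{IK} M. Infusino and T. Kuna, The full moment problem on subsets of probabilities and point configurations, \emph{J. Math. Anal. Appl.} 483 (2020), 123551; arXiv:1802.03582.
\bibitem{IKR} M. Infusino, T. Kuna and A. Rota, The full infinite dimensional moment problem on semi-algebraic sets of generalized functions, \emph{J. Funct. Anal.} 267 (2014), 1382--1418.
\bibitem{KT} K. S. Kedlaya and P. Tynan, Detecting integral polyhedral functions, arXiv:0811.3241.
\bibitem{KK} Yu. G. Kondratiev and T. Kuna, Harmonic analysis on configuration space I. General theory, \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 5 (2002), 201--233.
\bibitem{Len} A. Lenard, States of classical statistical mechanical systems of infinitely many particles II. Characterization of correlation measures, \emph{Arch. Rational Mech. Anal.} 59 (1975), 241--256.
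\bibitem{LM} E. Lytvynov and L. Mei, On the correlation measure of a family of commuting Hermitian operators with applications to particle densities of the quasi-free representations of the CAR and CCR, \emph{J. Funct. Anal.} 245 (2007), 62--88.
\bibitem{Pet} L. C. Petersen, On the relation between the multidimensional moment problem and the one-dimensional moment problem, \emph{Math. Scand.} 51 (1982), 361--366.
\bibitem{Sch} K. Schm\"udgen, \emph{The Moment Problem}, Graduate Texts in Mathematics 277, Springer, 2017.
\bibitem{Th} W. P. Thurston, A norm for the homology of 3-manifolds, \emph{Mem. Amer. Math. Soc.} 59 (1986), no. 339, 99--130.
\end{thebibliography}

\end{document}
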